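\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PM}{PM}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\trop}{trop}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ln}{\mathcal{L}_n}
\newcommand{\SUB}{\mathrm{SUBMOD}_n}
\newcommand{\ps}{\{\!\{t\}\!\}}

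\begin{document}

\title{Tropicalizing Principal Minors by Gaussian Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Al Ahmadieh, Rinc\'on, Vinzant, and Yu: the principal minors of positive definite matrices tropicalize to the submodular part of the affine tropical flag variety, which is also a linear slice of a tropical Grassmannian. The proof rests on one observation. When two adjacent columns of a triangular matrix are swapped, a single row operation makes it triangular again, and submodularity says exactly that the multiplier lies in the valuation ring. The same observation proves their conjecture on triangular matrices with vanishing minors.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be an $n\times n$ matrix and let $[n]=\{1,\dots,n\}$. We write $B(T,S)$ for its minor with row set $T$ and column set $S$, where $B(\varnothing,\varnothing)=1$. The {\em principal minors} of $B$ are the $B(S,S)$, and its {\em flag minors} are the $B([|S|],S)$. Both families are indexed by the subsets of $[n]$, so over a valued field each of them gives a function on $2^{[n]}$. Al Ahmadieh, Rinc\'on, Vinzant, and Yu \cite{ARVY} found the following relation between the two. We state and prove its full form, over an arbitrary real closed valued field, in Section~\ref{sec:pm}.

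\begin{maintheorem}
Up to an additive constant, a function $2^{[n]}\to\R$ lies in the tropicalization of the principal minors of real symmetric (resp.\ Hermitian) positive definite matrices if and only if it is submodular and lies in the affine tropical flag variety over $\R$ (resp.\ $\C$). These functions form a linear slice of the tropicalization of $\Gr(n,2n)$.
\end{maintheorem}

The difficulty is to show that every submodular point of the tropical flag variety occurs. In \cite{ARVY}, which contains the only earlier proof we know, this is reduced to a statement about upper triangular matrices: if the flag minors tropicalize to a submodular function, then each flag minor dominates all other minors on the same columns. That statement is proved in \cite[Section~7]{ARVY} through four lemmas, which compare row sets by nested inductions and a case analysis of tropical Pl\"ucker relations.

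We avoid comparing row sets altogether. We move the chosen columns to the front, keeping the matrix triangular, until only one nonzero minor on those columns is left. Each step is the following $2\times2$ computation.

\begin{example}
Let $a,b,d$ be nonzero real Puiseux series, let $\nu$ be the negative of the valuation, and put
\[
B=\begin{pmatrix}a&b\\0&d\end{pmatrix}.
\]
The flag minors of $B$ are $1,a,b,ad$. Their $\nu$-values are submodular if and only if $\nu(d)\le\nu(b)$. This is also the condition for $d/b$, the multiplier needed to clear $d$ using $b$, to lie in the valuation ring. When it holds, the principal minors $1,\,a^2,\,b^2+d^2,\,a^2d^2$ of $B^\top B$ have twice the $\nu$-values of the flag minors of $B$.
\end{example}

In general the multiplier is a ratio of four flag minors, of the kind that appears in the Chamber Ansatz of Berenstein, Fomin, and Zelevinsky \cite{BFZ}. Kamnitzer \cite{Kam} used valuations of flag minors to describe Mirkovi\'c--Vilonen cycles and polytopes. In type $A$, and up to sign conventions, these polytopes correspond to submodular points of the {\em positive} tropical flag variety; see \cite{BDK}. The dominant minors on each column set were studied by El Maazouz \cite{EM} as the entropy of a lattice. He proved that their $\nu$-values are submodular, also by inspecting a $2\times 2$ block of a triangular matrix. For tropical flag varieties in general we refer to \cite{BEZ}.

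Our contribution is the proof of the statement about triangular matrices, Lemma~\ref{lem:elim} below, together with an extension that settles \cite[Conjecture~7.9]{ARVY}. The reduction to that lemma, by the Cauchy--Binet formula and a generic change of rows, follows \cite{ARVY}, and we include it in full. For Puiseux series the whole argument needs only classical linear algebra. For other real closed fields we also quote quantifier elimination, solely to verify the standard scaling invariance that is used in \cite{ARVY} as well.

\subsection*{Organization}
Section~\ref{sec:background} fixes notation. In Section~\ref{sec:flag} we compare the Grassmannian with the flag variety over any valued field with infinite residue field, and in Section~\ref{sec:pm} we deduce the main theorem. Section~\ref{sec:proof}, which can be read directly after Section~\ref{sec:background}, contains the elimination argument.

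\section{Notation and Background}\label{sec:background}

\subsection{Valued fields}
Let $\cK$ be a field with a nonarchimedean valuation and value group $\Gamma\subset\R$. We work with the negative $\nu:\cK\to\Gamma\cup\{-\infty\}$ of the valuation, so that
\[
\nu(ab)=\nu(a)+\nu(b)\qquad\text{and}\qquad \nu(a+b)\le\max\{\nu(a),\nu(b)\}.
\]
The valuation ring is $\cO=\{a:\nu(a)\le0\}$, and the residue field is its quotient by $\{a:\nu(a)<0\}$. For $X\subset\cK^N$, let $\nu(X)\subset\Gamma^N$ be the coordinatewise image of $X\cap(\cK^*)^N$. The {\bf tropicalization} $\trop(X)$ is the closure of $\nu(X)$ in $\R^N$.

The letter $\cR$ stands for a real closed field with a nontrivial valuation such that $0<a<b$ implies $\nu(a)\le\nu(b)$. We put $\cC=\cR(\sqrt{-1})$, with $\nu(a+b\sqrt{-1})=\max\{\nu(a),\nu(b)\}$. A sum of nonnegative elements of $\cR$ has the $\nu$-value of its largest term. In particular, nonzero integers have $\nu$-value $0$, so the residue fields of $\cR$ and $\cC$ are infinite. Their value group is nonzero and divisible, hence dense in $\R$. Tropicalizing over $\R$ or $\C$ means taking the Puiseux series fields $\cR=\R\ps$ and $\cC=\C\ps$.

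\subsection{Set functions}
We abbreviate $S\cup\{i\}$ to $Si$. A function $F:2^{[n]}\to\R\cup\{-\infty\}$ is {\bf submodular} if $F(S\cap S')+F(S\cup S')\le F(S)+F(S')$ for all $S,S'$. We call $F$ {\bf finite} if it omits the value $-\infty$, and write $\SUB$ for the cone of finite submodular functions. As is well known, this cone is cut out by the inequalities
\begin{equation}\label{eq:local}
F(S)+F(Sij)\le F(Si)+F(Sj)\qquad\text{for distinct } i,j\notin S.
\end{equation}
To a matrix $B\in\cK^{n\times n}$ we attach the two functions
\[
f_B(S)=\nu\bigl(B([|S|],S)\bigr)\qquad\text{and}\qquad h_B(S)=\max_{|T|=|S|}\nu\bigl(B(T,S)\bigr).
\]
If $B$ is invertible then $h_B$ is finite. Up to sign and transposition, it is the entropy of \cite{EM}.

\subsection{Pl\"ucker coordinates}
The {\bf affine flag variety} $\Fl_\cK(n)$ consists of the vectors $\bigl(\lambda_{|S|}B([|S|],S)\bigr)_{S\subset[n]}$ with $B\in\GL_n(\cK)$ and $\lambda_0,\dots,\lambda_n\in\cK^*$. Multiplying row $k$ of $B$ by $\lambda_k/\lambda_{k-1}$ for each $k$, we may take all the $\lambda_k$ equal to $\lambda_0$. Hence
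\begin{equation}\label{eq:Fl}
\nu(\Fl_\cK(n))=\{c+f_B:\ c\in\Gamma,\ B\in\cK^{n\times n},\ f_B\text{ finite}\}.
\end{equation}

The (affine) {\bf Grassmannian} $\Gr_\cK(n,2n)$ consists of the vectors of maximal minors of $n\times2n$ matrices of rank $n$. We index its coordinates by pairs $(T,S)$ of subsets of $[n]$ of equal size, where $(T,S)$ stands for the column set $S\cup\{n+j:j\in[n]\setminus T\}$. A point without zero coordinates is a scalar multiple of the vector of maximal minors of some matrix $(B\ \ I)$, and these minors are $\pm B(T,S)$. Hence $\nu(\Gr_\cK(n,2n))$ is the set of functions
\begin{equation}\label{eq:Gr}
p(T,S)=c+\nu(B(T,S)),
\end{equation}
where $c\in\Gamma$ and $B\in\cK^{n\times n}$ has no vanishing minor.

The {\bf multisymmetric lift} of $F:2^{[n]}\to\R$ is $\hat F(T,S)=F(S)$. These lifts form a linear space $\Ln$, which we identify with $\R^{2^{[n]}}$.

\section{Grassmannians and Flag Varieties over a Valued Field}\label{sec:flag}

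In this section we show that two tropical sets agree by parametrizing both with the functions $h_B$. The equivalence of (1) and (2) below is \cite[Theorem~3.2]{ARVY}, where the valuation is also assumed to have a splitting.

\begin{theorem}\label{thm:anyfield}
Let $\cK$ be a valued field with infinite residue field. The following conditions on $F:2^{[n]}\to\Gamma$ are equivalent.
\begin{enumerate}
\item $\hat F\in\nu(\Gr_\cK(n,2n))$.
\item $F\in\nu(\Fl_\cK(n))$ and $F$ is submodular.
\item $F=c+h_B$ for some $c\in\Gamma$ and $B\in\GL_n(\cK)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Let $p\in\nu(\Gr_\cK(n,2n))$, written as in \eqref{eq:Gr}. By \eqref{eq:Fl},
\begin{equation}\label{eq:proj}
\bigl(S\mapsto p([|S|],S)\bigr)\in\nu(\Fl_\cK(n)).
\end{equation}
For $|T|=|S|$, distinct $u,v\notin T$, and distinct $i,j\notin S$, the Desnanot--Jacobi identity reads
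\[
B(T,S)\,B(Tuv,Sij)=\pm B(Tu,Si)\,B(Tv,Sj)\pm B(Tv,Si)\,B(Tu,Sj).
\]
Applying $\nu$ gives
\begin{equation}\label{eq:three}
p(T,S)+p(Tuv,Sij)\le\max\{p(Tu,Si)+p(Tv,Sj),\ p(Tv,Si)+p(Tu,Sj)\}.
\end{equation}
For $p=\hat F$, statement \eqref{eq:proj} says that $F\in\nu(\Fl_\cK(n))$, and \eqref{eq:three} becomes \eqref{eq:local}.
\end{proof}

Each of the two remaining implications uses one lemma. The first is the statement of \cite[Lemma~3.3]{ARVY}, and we prove it in Section~\ref{sec:proof}. The second is a form of \cite[Lemma~3.4]{ARVY}.

\begin{lemma}[Elimination lemma]\label{lem:elim}
Let $B$ be an upper triangular $n\times n$ matrix over any valued field. If $f_B$ is finite and submodular, then $f_B=h_B$.
\end{lemma}

\begin{lemma}\label{lem:generic}
Suppose that the residue field is infinite. For each $B\in\GL_n(\cK)$ there is a matrix $C\in\cO^{n\times n}$ with $\nu((CB)(T,S))=h_B(S)$ whenever $|T|=|S|$.
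\end{lemma}

\begin{proof}
For each $S$, choose a row set $T_S$ attaining the maximum in $h_B(S)$. Let $X$ be an $n\times n$ matrix of variables. By Cauchy--Binet, the polynomial
\[
P_{T,S}(X)=\frac{(XB)(T,S)}{B(T_S,S)}=\sum_{|U|=|S|}X(T,U)\,\frac{B(U,S)}{B(T_S,S)}
\]
has coefficients in $\cO$. It equals $\pm1$ at a permutation matrix moving the rows $T_S$ to the positions $T$, so its reduction is a nonzero polynomial over the residue field. That field is infinite, so there is a point at which none of these finitely many reductions vanishes. Any lift $C$ of this point has $\nu(P_{T,S}(C))=0$ for all $T$ and $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anyfield}, $(2)\Rightarrow(3)\Rightarrow(1)$]
Assume (2), and write $F=c+f_B$ using \eqref{eq:Fl}. The leading principal minors of $B$ are nonzero, so we can make $B$ upper triangular by adding multiples of rows to later rows. This changes no flag minor. For the resulting matrix, Lemma~\ref{lem:elim} gives $F=c+h_B$, which is (3).

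Assume (3), and take $C$ from Lemma~\ref{lem:generic}. Then $\hat F(T,S)=c+\nu((CB)(T,S))$ has the form \eqref{eq:Gr}, which gives (1).
\end{proof}

\section{Principal minors of positive definite matrices}\label{sec:pm}

Now let $\cK=\cR$ or $\cC$. A symmetric matrix over $\cR$, or a Hermitian matrix over $\cC$, is {\bf positive definite} when every principal minor is positive. Let $\PM_n^+(\cK)$ be the set of vectors of principal minors of such $n\times n$ matrices, and let $\cone(\PM_n^+(\cK))$ be the set of their scalar multiples. Here is the full statement of \cite[Theorem~4.1]{ARVY}.

\begin{theorem}\label{thm:main}
For $n\ge1$ and $\cK=\cR$ or $\cC$,
\begin{gather}
\nu(\cone(\PM_n^+(\cK)))=\nu(\Gr_\cK(n,2n))\cap\Ln=\nu(\Fl_\cK(n))\cap\SUB,\label{eq:mainval}\\
\trop(\cone(\PM_n^+(\cK)))=\trop(\Gr_\cK(n,2n))\cap\Ln=\trop(\Fl_\cK(n))\cap\SUB.\label{eq:maintrop}
\end{gather}
\end{theorem}

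A factor of $2$ will appear in the proof. It is harmless because sets defined with constant coefficients tropicalize to cones; compare \cite{Ale}. We verify the form of this standard fact that we need.

\begin{lemma}\label{lem:scale}
If $F\in\nu(\Fl_\cK(n))$ and $q>0$ is rational, then $qF\in\nu(\Fl_\cK(n))$.
\end{lemma}

\begin{proof}
For Puiseux series, substitute $t^q$ for $t$.

For general $\cR$ we imitate this substitution using a theorem of Cherlin and Dickmann \cite{CD}: real closed fields with a nontrivial order-compatible valuation admit quantifier elimination in the language of ordered rings with the relation $\nu(x)\le\nu(y)$. By \eqref{eq:Fl} we may assume $F=f_B$. Choose a tuple $t=(t_1,\dots,t_d)$ of positive elements of $\cR$ whose $\nu$-values are a $\Z$-basis of the group generated by the values of $F$. Then $F(S)=\nu(m_S(t))$ for some Laurent monomials $m_S$. Put $t^q=(t_1^q,\dots,t_d^q)$.

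If $P$ is a nonzero integer polynomial, then the terms of $P(t)$ have distinct $\nu$-values, and passing to $P(t^q)$ multiplies these values by $q$. The same term dominates in both, so $P(t^q)$ has the sign of $P(t)$, and $\nu(P(t^q))=q\,\nu(P(t))$. Thus $t$ and $t^q$ satisfy the same quantifier-free formulas without parameters, and hence the same formulas without parameters. One such formula in $x$ says that some matrix $B'$ over $\cK$ has $f_{B'}(S)=\nu(m_S(x))$ for all $S$; for $\cK=\cC$ we express it in real and imaginary parts. It holds at $t$, so it holds at $t^q$, where it gives $f_{B'}=qF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cM=\{c+h_B:c\in\Gamma,\ B\in\GL_n(\cK)\}$. By Theorem~\ref{thm:anyfield}, the second and third sets in \eqref{eq:mainval} both equal $\cM$. Lemma~\ref{lem:scale}, with $q=2$ and $q=1/2$, then shows that $2\cM=\cM$.

By Cholesky factorization, the positive definite matrices are the matrices $A=B^*B$ with $B\in\GL_n(\cK)$. Cauchy--Binet writes $A(S,S)=\sum_T\overline{B(T,S)}\,B(T,S)$ as a sum of nonnegative terms, so
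\[
\nu(A(S,S))=2h_B(S).
\]
As $\Gamma=2\Gamma$, the first set in \eqref{eq:mainval} is $2\cM=\cM$. This proves \eqref{eq:mainval}.

For \eqref{eq:maintrop} it remains to check that
\[
\overline{\cM}\ \subset\ \trop(\Gr_\cK(n,2n))\cap\Ln\ \subset\ \trop(\Fl_\cK(n))\cap\SUB\ \subset\ \overline{\cM}.
\]
The first inclusion holds because $\Ln$ is closed, and the second follows by taking limits in \eqref{eq:proj} and \eqref{eq:three}. For the third, let $F\in\trop(\Fl_\cK(n))$ be submodular and let $0<\varepsilon\in\Gamma$. Choose $G\in\nu(\Fl_\cK(n))$ within $\varepsilon$ of $F$ in every coordinate. Then $G$ violates each inequality \eqref{eq:local} by at most $4\varepsilon$, so
\[
G'(S)=G(S)-2\varepsilon|S|^2
\]
is submodular. Changing the scalars $\lambda_k$ shows that $G'\in\nu(\Fl_\cK(n))$. Thus $G'\in\cM$, and $G'\to F$ as $\varepsilon\to0$.
\end{proof}

\section{Proof of the elimination lemma}\label{sec:proof}

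In this section $\cK$ is any valued field. Columns keep their labels when they are moved, and the argument of $f_B$ or $h_B$ is a set of labels. Permuting columns then changes minors only by signs, so it preserves $f_B$ and $h_B$.

\begin{proof}[Proof of Lemma~\ref{lem:elim}]
First, {\em adding an $\cO$-multiple of row $k$ to row $k+1$ preserves $f_B$ and $h_B$.} Indeed, the flag minors do not change. Any other minor changes by an $\cO$-multiple of a minor on the same columns, so $h_B$ cannot increase. The inverse operation has the same form, so $h_B$ cannot decrease either.

Next, {\em any two adjacent columns can be swapped while preserving $f_B$, $h_B$, and upper triangularity.} Let $i$ and $j$ label the columns in positions $k$ and $k+1$, and let $S$ be the set of labels before them. Let $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ be the diagonal block in positions $k,k+1$. By triangularity,
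\[
f_B(Si)=f_B(S)+\nu(a),\quad f_B(Sj)=f_B(S)+\nu(b),\quad f_B(Sij)=f_B(S)+\nu(a)+\nu(d).
\]
These values are finite, so $b\ne0$, and \eqref{eq:local} says that $\nu(d)\le\nu(b)$, that is, $d/b\in\cO$. Subtract $d/b$ times row $k$ from row $k+1$, and swap the two columns. The effect on the block is
\[
\begin{pmatrix}a&b\\0&d\end{pmatrix}\longrightarrow
\begin{pmatrix}a&b\\-ad/b&0\end{pmatrix}\longrightarrow
\begin{pmatrix}b&a\\0&-ad/b\end{pmatrix}.
\]
The entries to the left of the block and below it remain zero. So the new matrix is upper triangular with the same $f_B$ and $h_B$, and the step can be repeated.

Now, given any $S\subset[n]$, use such swaps to bring the columns labeled by $S$ to the front. They then vanish below row $|S|$, so the flag minor is the only nonzero minor on them. Hence $h_B(S)=f_B(S)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{example}
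Take the matrix $B$ of \cite[Example~2.4]{ARVY}, shown on the left, and let $S=\{2,3\}$. Two swaps, with multipliers $t^2$ and $t/(1-t)$, put the columns in the order $2,3,1$:
\[
\begin{pmatrix}1&1&1\\0&t^2&t\\0&0&t^2\end{pmatrix}\longrightarrow
\begin{pmatrix}1&1&1\\0&-t^2&t-t^2\\0&0&t^2\end{pmatrix}\longrightarrow
\begin{pmatrix}1&1&1\\0&t-t^2&-t^2\\0&0&t^3/(1-t)\end{pmatrix}.
\]
The first two columns of the last matrix give $h_B(S)=f_B(S)=\nu(t-t^2)=-1$.
\end{example}

A swap involves only four values of $f_B$, so the argument still works when some other flag minors vanish. This yields \cite[Conjecture~7.9]{ARVY}.

\begin{proposition}
Let $B\in\cK^{n\times n}$ be upper triangular of rank $r$, with $B([r],[r])\ne0$. If $f_B:2^{[n]}\to\R\cup\{-\infty\}$ is submodular, then $f_B=h_B$.
\end{proposition}

\begin{proof}
The first $r$ columns are a basis of the column space, so the last $n-r$ rows are zero. Hence $f_B(D)$ is finite for every set $D$ that labels a basis. For $S\subset D$ we have $f_B(S)+f_B(D\setminus S)\ge f_B(\varnothing)+f_B(D)$, so $f_B$ is finite on all independent sets of columns. On dependent sets, $f_B=h_B=-\infty$.

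We use two moves. We may swap two adjacent columns among the first $r$ as in the proof of Lemma~\ref{lem:elim}, since the four sets involved are independent. We may also exchange the $r$th column with any later one, with no row operation, provided that the first $r$ columns remain a basis. Both moves preserve $f_B$, $h_B$, the independent sets, upper triangularity, and the vanishing of the last $n-r$ rows.

Together, the moves can reorder the basis in front and perform any single basis exchange on it. So they can bring any basis to the front, in any order. Given an independent set $S$, extend it to a basis and list $S$ first. The columns labeled by $S$ then vanish below row $|S|$, and $h_B(S)=f_B(S)$ as before.
\end{proof}

\end{document}
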